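\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cL{{\mathcal L}}
\newcommand\cP{{\mathcal P}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\bC{{\mathbb C}}
\newcommand\vf{\varphi}
\newcommand\Id{{\mathbf 1}}

\begin{document}

\title{Expanding maps and step weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Liverani's bounds on the spectrum of the transfer operator of a piecewise expanding map with H\"older weight. The operator is a norm limit of transfer operators whose weights take finitely many values, and for these it suffices to follow the images of intervals.
\end{abstract}
\maketitle

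\section{Introduction}
When the weight of a transfer operator is only H\"older continuous, functions of bounded variation must be replaced by a larger space. Several are available \cite{Ke,Th,Bu1,Bu2}, including the Besov spaces of \cite{AS,Sm}. Liverani \cite{Li} introduced spaces $\cB_\alpha$, defined by testing against derivatives of H\"older functions. On them he bounded the spectral radius and the essential spectral radius, allowing countably many branches, an unbounded derivative and a weight that may vanish. The other works cited use different spaces or hypotheses, and we know of no second proof of his theorem.

This note gives a shorter proof, under the same hypotheses and with a factor $8$ removed from the conclusion. There are three steps. First, an operator on $\cB_\alpha$ can be estimated by applying it to indicator functions of intervals. Second, a transfer operator with a step weight sends the indicator of a small interval to a multiple of another indicator, so its powers are easy to control. Third, the given operator is a norm limit of such operators. The argument in \cite{Li} needs a compact embedding, a cutoff near the singularities of $f'$, interpolation of the test functions, and separate estimates according to the sizes of the exponents and of the intervals. Here the first three are not needed, and one application of Jensen's inequality replaces the case analysis.

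Several ingredients are borrowed. From \cite{Li} come the duality argument in Lemma \ref{lem:space}, the telescoping of the weight into step functions of least modulus, and the use of H\"older's inequality to sum over the branches. The summation over dyadic scales is in the spirit of Young's integral \cite{Yo}. Indicators of intervals are the atoms of de Souza \cite{dS}. They are applied to transfer operators in \cite{AS,Sm,BS}, and \cite[Section 14]{Sm} compares $\cB_\alpha$ with the spaces they generate. Averaging over cylinders to obtain an operator of finite rank is classical, see \cite{Ba}. Our contribution is to combine these into an approximation in operator norm.

Section \ref{sec:space} contains the facts needed about the space. Section \ref{sec:maps} states and proves the theorem.

\section{The space and its operators}\label{sec:space}
Fix $\alpha\in(0,1)$. For $\vf\in\cC^1([0,1],\bC)$ and a complex Borel measure $\mu$ on $[0,1]$, set, as in \cite{Li},
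\[
|\vf|_\alpha=|\vf|_\infty+\sup_{x\neq y}\frac{|\vf(x)-\vf(y)|}{|x-y|^\alpha},
\qquad
\|\mu\|_\alpha=\sup_{\vf\in\cC^1,\ |\vf|_\alpha\leq 1}|\mu(\vf')|,
\]
and let $\cB_\alpha=\{\mu:\|\mu\|_\alpha<\infty\}$. We identify an absolutely continuous measure with its density. The letter $J$ always denotes a subinterval of $[0,1]$, with length $|J|$ and indicator $\Id_J$. Since $\int_a^b\vf'=\vf(b)-\vf(a)$,
\begin{equation}\label{eq:atom}
\|\Id_J\|_\alpha\leq |J|^\alpha .
\end{equation}
For a function $g$, put $[g]=\sup_J|J|^{-\alpha}\left|\int_Jg\right|$. H\"older's inequality gives $[g]\leq |g|_{L^{1/(1-\alpha)}}$.

\begin{lem}\label{lem:space}
The space $\cB_\alpha$ is a Banach space contained in $L^1$, and
\begin{equation}\label{eq:dual}
\left|\int hg\right|\leq 2\|h\|_\alpha[g]\qquad\text{for all } h\in\cB_\alpha,\ g\in L^\infty .
\end{equation}
In particular $|h|_{L^1}\leq 2\|h\|_\alpha$.
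\end{lem}
\begin{proof}
Let $\mu\in\cB_\alpha$. If $g$ is continuous, then $\vf(x)=\int_0^xg$ satisfies $|\vf|_\alpha\leq 2[g]$, so $|\mu(g)|\leq 2\|\mu\|_\alpha[g]$. Thus $\mu$ extends to a bounded functional on $L^{1/(1-\alpha)}$ and has a density $h\in L^{1/\alpha}$. Both sides of \eqref{eq:dual} are continuous in $g\in L^{1/(1-\alpha)}$, so the inequality extends from continuous to bounded $g$.

As a supremum of continuous seminorms, $\|\cdot\|_\alpha$ is lower semicontinuous on $L^1$. A Cauchy sequence $(h_n)$ in $\cB_\alpha$ has a limit $h$ in $L^1$, and then $\|h-h_n\|_\alpha\leq\liminf_m\|h_m-h_n\|_\alpha\to0$. This proves completeness.
\end{proof}

We write $\|T\|$ for the norm of an operator on $\cB_\alpha$.

\begin{lem}\label{lem:test}
Let $T$ be a bounded operator on $L^1$ with $\|T\Id_J\|_\alpha\leq A|J|^\alpha$ for every $J$. Then $T$ is bounded on $\cB_\alpha$ and $\|T\|\leq 2A$.
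\end{lem}
\begin{proof}
Let $\vf\in\cC^1$ with $|\vf|_\alpha\leq1$, and let $g=T^*\vf'\in L^\infty$. Since $\int_Jg=\int (T\Id_J)\vf'$, we have $[g]\leq A$. By \eqref{eq:dual}, $\left|\int (Th)\vf'\right|=\left|\int hg\right|\leq 2A\|h\|_\alpha$.
\end{proof}

Let $\|T\|_e$ be the distance from $T$ to the compact operators. We quote one general fact \cite{Nu}: for a bounded operator on a complex Banach space, the essential spectral radius equals $\lim_n\|T^n\|_e^{1/n}$, and every point of the spectrum of larger modulus is an isolated eigenvalue of finite multiplicity.

\section{Piecewise expanding maps with H\"older weights}\label{sec:maps}
Let $\cP$ be a finite or countable family of disjoint open intervals in $[0,1]$ whose union has full measure. On each $p\in\cP$, let $f:p\to[0,1]$ be $\cC^1$ with $|f'|\geq1$.\footnote{In \cite{Li} it is also assumed that $\inf|f'|>1$ and that $f$ and $1/f'$ extend continuously to each $\bar p$. We do not use this.} For a complex function $\eta$ with $\eta f'\in L^\infty$, define
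\[
\cL_\eta h(x)=\sum_{y\in f^{-1}(x)}\eta(y)h(y),
\qquad
\lambda(\eta)=\big|\,\eta\,|f'|^\alpha\big|_\infty .
\]
Changing variables on each branch gives
\begin{equation}\label{eq:L1}
|\cL_\eta h|_{L^1}\leq\int|\eta f'h| .
\end{equation}
Now fix a weight $\xi$ which is $\beta$-H\"older on each $p\in\cP$, where $\beta\in(0,1]$, with a constant independent of $p$. Assume that, for some $r\geq0$ and $\gamma\in[0,1)$,
\begin{equation}\label{eq:hyp}
M:=|\xi f'|_\infty<\infty,\qquad \int_0^1|f'|^r<\infty,\qquad
\sum_{p\in\cP}\sup_p\big(|\xi|\,|f'|^\gamma\big)^{\frac1{1-\gamma}}<\infty .
\end{equation}

\begin{thm}\label{thm:main}
Suppose that $\beta>\frac1{1+r}$ and
\[
1>\alpha>\max\left\{\gamma,\ 1-\beta,\ \frac{1-\beta}{1-\beta(1-r)}\right\}.
\]
Then $\cL_\xi$ is bounded on $\cB_\alpha$. Its spectral radius is at most $M$, and its essential spectral radius is at most $\lambda(\xi)$.
\end{thm}

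\begin{rem}
Since $\lambda(\xi)\leq M$, this contains \cite[Theorem 3.1]{Li}, where the second bound is $\min\{M,8\lambda(\xi)\}$. It is suggested there that the $8$ can be removed by passing to powers. This takes some care, because \eqref{eq:hyp} is not inherited by iterates: if $f(x)=\sqrt x$ near $0$, then $|f'|^{3/2}$ is integrable there and $|(f^2)'|^{3/2}$ is not. We will only iterate operators with step weights.
\end{rem}

\begin{rem}
The restrictions on the exponents amount to $\alpha>\gamma$ and one further inequality. Put $s=\frac\alpha{1-\alpha}$. The conditions $\beta>\frac1{1+r}$, $\alpha>1-\beta$ and $\alpha>\frac{1-\beta}{1-\beta(1-r)}$ say that $\beta(1+r)$, $\beta(1+s)$ and $\beta(1+rs)$, respectively, exceed $1$. That is,
\begin{equation}\label{eq:eps}
\epsilon:=\beta(1+t)-1>0,\qquad\text{where } t=\min\{r,s,rs\}.
\end{equation}
In particular $t>0$, since $\beta\leq1$.
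\end{rem}

A \emph{step weight} is a function $\eta=\sum_{I\in\cQ}c_I\Id_I$ with $\eta f'\in L^\infty$, where $\cQ$ is a family of disjoint open intervals, each contained in an element of $\cP$. We call it \emph{finite} if $\cQ$ is finite. For $J\subset I\in\cQ$ we have $|f(J)|=\int_J|f'|$, and therefore
\begin{equation}\label{eq:step}
\cL_\eta\Id_J=c_I\Id_{f(J)},\qquad |c_I|\,|f(J)|^\alpha\leq\lambda(\eta)|J|^\alpha .
\end{equation}
The theorem follows from two lemmas.

\begin{lem}\label{lem:finite}
If $\eta$ is a finite step weight, then $\cL_\eta$ is bounded on $\cB_\alpha$ and $\|\cL_\eta^n\|_e\leq 8\lambda(\eta)^n$ for all $n\geq1$.
\end{lem}

\begin{lem}\label{lem:approx}
Under the hypotheses of Theorem \ref{thm:main}, $\cL_\xi$ is a limit, in the norm $\|\cdot\|$, of operators $\cL_\eta$ with $\eta$ a finite step weight and $|\eta|\leq|\xi|$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
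The map $T\mapsto\|T^n\|_e$ is norm continuous, so the lemmas give $\|\cL_\xi^n\|_e\leq8\lambda(\xi)^n$ for every $n$. Hence the essential spectral radius is at most $\lambda(\xi)\leq M$. A point of the spectrum of modulus greater than $M$ would thus be an eigenvalue, with an eigenfunction in $\cB_\alpha\subset L^1$. This is impossible by \eqref{eq:L1}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:finite}]
Write $\lambda=\lambda(\eta)$. Let $Z$ range over the nonempty sets $I_0\cap f^{-1}I_1\cap\dots\cap f^{-(n-1)}I_{n-1}$ with $I_j\in\cQ$. These are finitely many disjoint open intervals, and $\cL_\eta^nh$ depends only on the restriction of $h$ to their union. Applying \eqref{eq:step} $n$ times and then \eqref{eq:atom}, we get
\[
\|\cL_\eta^n\Id_J\|_\alpha\leq\lambda^n|J|^\alpha\qquad\text{whenever } J\subset Z .
\]
The operator $Kh=\sum_Z\big(|Z|^{-1}\int_Zh\big)\cL_\eta^n\Id_Z$ has finite rank and is bounded from $L^1$ to $\cB_\alpha$. For an arbitrary interval $J$,
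\[
(\cL_\eta^n-K)\Id_J=\sum_Z\cL_\eta^n\Big(\Id_{J\cap Z}-\frac{|J\cap Z|}{|Z|}\Id_Z\Big).
\]
A term vanishes unless $Z$ contains an endpoint of $J$, so at most two terms remain. Each has norm at most $\lambda^n\big(|J\cap Z|^\alpha+|J\cap Z|\,|Z|^{\alpha-1}\big)\leq2\lambda^n|J|^\alpha$. Lemma \ref{lem:test} gives $\|\cL_\eta^n-K\|\leq8\lambda^n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
We start with a bound valid for every step weight $\eta=\sum_Ic_I\Id_I$:
\begin{equation}\label{eq:norm}
\|\cL_\eta\|\leq4\lambda(\eta)+2\Big(\sum_Iw_I\Big)^{1-\alpha},
\qquad
w_I:=|c_I|\Big(\frac1{|I|}\int_I|c_If'|\Big)^s .
\end{equation}
Indeed, $\cL_\eta\Id_J=\sum_Ic_I\Id_{f(I\cap J)}$ in $L^1$, so $\|\cL_\eta\Id_J\|_\alpha\leq\sum_I|c_I|\,|f(I\cap J)|^\alpha$ by \eqref{eq:atom}. At most two intervals $I$ contain an endpoint of $J$, and by \eqref{eq:step} each contributes at most $\lambda(\eta)|J|^\alpha$. By H\"older's inequality the others contribute
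\[
\sum_{I\subset J}|c_I|\,|f(I)|^\alpha=\sum_{I\subset J}w_I^{1-\alpha}|I|^\alpha\leq\Big(\sum_Iw_I\Big)^{1-\alpha}|J|^\alpha .
\]
Now \eqref{eq:norm} follows from Lemma \ref{lem:test}.

For $k\geq0$, let $\cP_k$ be obtained by cutting each $p\in\cP$ into $2^k$ equal open intervals. On $I\in\cP_k$, let $\xi_k$ be constant, equal to a value of least modulus of the continuous extension of $\xi|_I$ to $\bar I$. Then $\xi_k$ is a step weight, $|\xi_k|\leq|\xi|$, and $\xi_k\to\xi$ almost everywhere. It suffices to show that each $\cL_{\xi_k}$ can be approximated as required, and that $\cL_{\xi_k}\to\cL_\xi$ in norm.

\smallskip
\emph{Discarding all but finitely many branches.} We have
\[
\big(|\xi|\,|f'|^\alpha\big)^{\frac1{1-\alpha}}=|\xi|\,|\xi f'|^{s}\leq M^{s-\frac\gamma{1-\gamma}}\big(|\xi|\,|f'|^\gamma\big)^{\frac1{1-\gamma}},
\]
because $\alpha>\gamma$. So, by \eqref{eq:hyp}, a finite family $\cF\subset\cP$ can be chosen to make
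\[
S=\sum_{p\notin\cF}\sup_p\big(|\xi|\,|f'|^\alpha\big)^{\frac1{1-\alpha}}
\]
as small as we like. Fix $k$, and let $\eta$ equal $\xi_k$ on the elements of $\cP\setminus\cF$ and $0$ elsewhere. Then $\lambda(\eta)\leq S^{1-\alpha}$ and $\sum_Iw_I\leq2^kS$, so $\|\cL_\eta\|\leq6(2^kS)^{1-\alpha}$ by \eqref{eq:norm}. Thus the finite step weights $\xi_k-\eta$ give the required approximation of $\cL_{\xi_k}$.

\smallskip
\emph{Letting $k\to\infty$.} Now take $\eta=\xi_k-\xi_{k-1}$, with value $c_I$ on $I\in\cP_k$. Below, $C$ denotes constants independent of $k$ and $I$. The number $c_I$ is a difference of two values of $\xi$ on an interval of length $2|I|$, and $|\eta|\leq2|\xi|$. Hence
\begin{equation}\label{eq:c}
|c_I|\leq C|I|^\beta,\qquad |c_If'|\leq2M\quad\text{on } I .
\end{equation}
Since $|I|\leq2^{-k}$, this gives $\lambda(\eta)\leq(2M)^\alpha\sup_I|c_I|^{1-\alpha}\leq C2^{-k\beta(1-\alpha)}$.

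To bound $w_I$, put $q=rs/t$. The definition of $t$ gives $q\geq1$, $q\geq r$ and $t/r\leq1$. We use these three facts in turn, with Jensen's inequality, the bound $|c_If'|\leq2M$ and the bound $|f'|\geq1$, respectively:
\[
\Big(\frac1{|I|}\int_I|c_If'|\Big)^s
\leq\Big(\frac1{|I|}\int_I|c_If'|^q\Big)^{\frac tr}
\leq C|c_I|^t\Big(\frac1{|I|}\int_I|f'|^r\Big)^{\frac tr}
\leq \frac{C|c_I|^t}{|I|}\int_I|f'|^r .
\]
By \eqref{eq:c} and \eqref{eq:eps}, it follows that $w_I\leq C|I|^\epsilon\int_I|f'|^r$. Therefore
\begin{equation}\label{eq:sum}
\sum_{I\in\cP_k}w_I\leq C2^{-k\epsilon}.
\end{equation}
By \eqref{eq:norm}, the norms $\|\cL_{\xi_k}-\cL_{\xi_{k-1}}\|$ decay geometrically, so $\cL_{\xi_k}$ converges in norm. The limit is $\cL_\xi$, since $\cL_{\xi_k}h\to\cL_\xi h$ in $L^1$ by \eqref{eq:L1} and dominated convergence.
\end{proof}

\begin{rem}
The proof also yields the Lasota--Yorke inequality of \cite{Li}, and for every power. In Lemma \ref{lem:finite} the two remaining terms have norm at most $2\lambda^n|J\cap Z|^\alpha$, and the two lengths $|J\cap Z|$ add up to at most $|J|$. By concavity, $8$ may be replaced there by $2^{3-\alpha}$. This leaves room for the error in Lemma \ref{lem:approx}, and since $K$ is bounded from $L^1$ to $\cB_\alpha$ we obtain constants $B_n$ with
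\[
\|\cL_\xi^nh\|_\alpha\leq8\lambda(\xi)^n\|h\|_\alpha+B_n|h|_{L^1}.
\]
\end{rem}

The second theorem of \cite{Li}, in which the H\"older condition is placed on the potential, follows in the same way.

\begin{thm}
Let $\xi=e^\phi$, where $\phi$ is $\beta$-H\"older on each $p\in\cP$ with a constant independent of $p$. Assume the first and third conditions in \eqref{eq:hyp}. Then the conclusions of Theorem \ref{thm:main} hold whenever $1>\alpha>\max\{\gamma,1-\beta\}$.
\end{thm}
\begin{proof}
The exponent $r$ was used only to prove \eqref{eq:sum}. Now $|c_I|\leq C|I|^\beta|\xi|$ on $I$, and $|\xi|\leq|\xi f'|\leq M$. So both $|c_I|$ and $|c_If'|$ are at most $C|I|^\beta$, whence $w_I\leq C|I|^{\beta(1+s)}$. This gives \eqref{eq:sum} with $\epsilon=\beta(1+s)-1>0$.
\end{proof}

\end{document}
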